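# Rigorous quantum and relativistic corrections to the equation of state of a confined Maxwell–Boltzmann ideal gas

Claude

*Autonomous unpublished manuscript*

*Abstract:* Ravelonjato et al. proposed quantum and relativistic corrections to the Maxwell–Boltzmann gas in a box, using an effective oscillator spectrum and a non-canonical distribution. Here the corrections are derived from the canonical state of the confined relativistic Hamiltonian, for every mass and temperature. Three results are proved. First, in every container of finite volume, the mean pressure and the internal energy satisfy $0<U-U_J\le 3(PV-Nk_BT)$, where $U_J$ is Jüttner's classical energy. Second, this lower bound does not extend to the individual principal pressures: two of them can simultaneously be arbitrarily small compared with $Nk_BT/V$. This is impossible for a non-relativistic gas. Third, for every convex container, the leading corrections to the partition function and to the pressure matrix are obtained explicitly, with error bounds whose constants do not depend on the shape, the mass or the temperature.

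# 1. Introduction

The classical description of an ideal gas must be corrected when the thermal wavelength approaches the size of the container, and also when the thermal energy approaches the rest energy. Ravelonjato, Ranaivoson, Raoelina Andriambololona, Raboanary, Rakotoson and Rabesiranana [1] studied both corrections together for Maxwell–Boltzmann statistics. The present work treats the same problem without an effective spectrum and for general shapes.

The reference model is Jüttner's relativistic gas [2]. In units $\hbar=c=k_B=1$, its single-particle partition function is

$$\zeta_J=\frac{V}{(2\pi)^3}\int e^{-\beta\varepsilon(p)}d^3p=V\beta\,\mathcal K_m(\beta) \qquad (1)$$

in which:

- $V$ is the volume and $T=1/\beta$ is the temperature.
- $\varepsilon(p)=\sqrt{p^2+m^2}$ is the energy of a particle of mass $m\ge0$.
- $\mathcal K_m(r)=m^2K_2(mr)/(2\pi^2r^2)$, where $K_2$ is a modified Bessel function, and $\mathcal K_0(r)=1/(\pi^2r^4)$.

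Let $\nu(p)\propto e^{-\beta\varepsilon(p)}$ be the normalized momentum density and $\langle\cdot\rangle_J$ the corresponding average. For $N$ particles,

$$U_J=N\langle\varepsilon\rangle_J,\qquad P_JV=NT \qquad (2)$$

In [1], confinement in a box with edges $L_l$ is modeled by an oscillator spectrum fitted to the classical limit. The pressure becomes a matrix, whose non-relativistic elements are

$$P_{ll}V=NT\,x_l\coth x_l,\qquad x_l\propto\lambda_{th}/L_l,\qquad \lambda_{th}=\sqrt{2\pi\beta/m} \qquad (3)$$

The relativistic version uses a distribution which is exponential in the square of the Hamiltonian. The approach was recently extended to Bose and Fermi gases [3].

For the non-relativistic gas, the actual surface corrections are well known [4, 5]. Moreover, the sum rules of Harrell and Stubbe [6, 7] imply that every principal pressure is at least $NT/V$, in agreement with (3).

Less is known in the relativistic case. Harrell and Yıldırım Yolcu [8] adapted the sum rules and proved that $z^{-4}\sum_j(z-E_j)_+^2/E_j$ is nondecreasing, where $E_j$ are the energy levels. This concerns a weighted spectral sum and gives no comparison with (2). Two-term high-temperature expansions of the partition function are proved in [9, 10]. Gottwald [11] obtained two-term semiclassical asymptotics of eigenvalue sums on $C^1$ domains, with a surface coefficient expressed through half-line eigenfunctions. These expansions do not control the pressure matrix at finite size. To our knowledge, the three results below have not been published.

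Section 2 defines the model. Section 3 treats the mean pressure, section 4 the principal pressures and section 5 convex containers. The results are collected in section 6. As in [1], operators are boldfaced and the pressure matrix is written $[P]$. The letter $C$ denotes constants which may change from line to line.

# 2. Single-particle Hamiltonian operator and pressure matrix

## 2.1. Hamiltonian operator for a confined relativistic particle

A container is a nonempty open set $\Omega\subset\mathbb R^3$ of finite volume $V$. The mean energy of a wavefunction $u$, with unitary Fourier transform $\hat u$, is [12, §7.12]

$$q(u)=\int\varepsilon|\hat u|^2d^3p=m\|u\|^2+\frac12\iint|u(x)-u(y)|^2\,\mathcal K_m(|x-y|)\,d^3x\,d^3y \qquad (4)$$

Let $Q(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^{1/2}(\mathbb R^3)$. The Hamiltonian $\mathbf H$ is the operator of the form $q$ on $Q(\Omega)$. Up to an additive constant, it is the operator studied in [8–11].

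Since $V$ is finite, the embedding $Q(\Omega)\subset L^2$ is compact. Hence $\mathbf H$ has eigenvalues $E_j$ with orthonormal eigenfunctions $u_j$. Jensen's inequality and Bessel's inequality $\sum_j|\hat u_j|^2\le V/(2\pi)^3$ give

$$\zeta=\operatorname{tr}e^{-\beta\mathbf H}\le\sum_j\int e^{-\beta\varepsilon}|\hat u_j|^2d^3p\le\zeta_J \qquad (5)$$

## 2.2. Thermodynamic properties

The Maxwell–Boltzmann free energy is $F=-T\ln(\zeta^N/N!)$. The momentum density, its averages and the internal energy are

$$\rho=\frac1\zeta\sum_je^{-\beta E_j}|\hat u_j|^2,\qquad\langle a\rangle=\int a\rho\,d^3p,\qquad U=N\langle\varepsilon\rangle \qquad (6)$$

Deform $\Omega$ into $(1+rB)\Omega$, with $B$ a symmetric matrix. The pressure matrix is defined by $dF/dr=-V\operatorname{tr}([P]B)$ at $r=0$.

By a change of variables, the deformation amounts to replacing $\varepsilon(p)$ by $\varepsilon((1+rB)^{-1}p)$ on the fixed set $\Omega$. This is an analytic family of forms [13, §VII.4]. Its eigenvalue branches satisfy $|dE_j/dr|\le CE_j$, so $\zeta$ may be differentiated term by term. The Hellmann–Feynman formula gives

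$$\frac{d\ln\zeta}{dr}\Big|_{r=0}=\operatorname{tr}([\Pi]B),\qquad[\Pi]=\frac{[P]V}{NT}=\beta\Big\langle\frac{p\otimes p}{\varepsilon}\Big\rangle \qquad (7)$$

The principal pressures are the eigenvalues of $[P]$. The mean pressure is

$$P=\frac13\operatorname{tr}[P]=\frac N{3V}\Big\langle\frac{p^2}\varepsilon\Big\rangle \qquad (8)$$

# 3. Relativistic quantum corrections for an arbitrary container

## 3.1. An inequality for the momentum density

Fix $k\in\mathbb R^3$ and put $\varphi_k(p)=\nu(p+k)/\nu(p)$, so that $|\ln\varphi_k|\le\beta|k|$. Let $\mathbf X$ and $\mathbf Y$ be the compressions of $\ln\varphi_k(\mathbf p)$ and $\varphi_k(\mathbf p)$ to $L^2(\Omega)$. The logarithm is operator concave, so the operator Jensen inequality [14] gives $\mathbf X\le\ln\mathbf Y$.

Multiplication by $e^{ik\cdot x}$ preserves $Q(\Omega)$ and transforms $-\beta\mathbf H$ unitarily into $-\beta\mathbf H+\mathbf X$. The min-max principle and the Golden–Thompson inequality [15] then give

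$$\zeta=\operatorname{tr}e^{-\beta\mathbf H+\mathbf X}\le\operatorname{tr}e^{-\beta\mathbf H+\ln\mathbf Y}\le\operatorname{tr}(e^{-\beta\mathbf H}\mathbf Y)$$

In terms of the momentum density, this reads

$$\int\rho(p)\frac{\nu(p+k)}{\nu(p)}\,d^3p\ge1\qquad\text{for every }k \qquad (9)$$

## 3.2. Two identities for the Jüttner distribution

We now show that the corrections to (2) are positive superpositions of the inequalities (9). The characteristic function of $\nu$ is [12, §7.11]

$$\tilde\nu(y)=\int e^{ip\cdot y}\nu(p)\,d^3p=\frac{\mathcal K_m(r)}{\mathcal K_m(\beta)},\qquad r=\sqrt{\beta^2+y^2} \qquad (10)$$

We use Grosswald's formula [16], which also underlies Halgreen's proof that hyperbolic distributions are self-decomposable [17]. With $J_2$ and $Y_2$ the Bessel functions, it states that for $z>0$

$$\frac{K_1(z)}{zK_2(z)}=\frac2{\pi^2}\int_0^\infty\frac{dt}{t\,(z^2+t)\,[J_2^2(\sqrt t)+Y_2^2(\sqrt t)]} \qquad (11)$$

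The relations $(z^{-2}K_2)'=-z^{-2}K_3$ and $K_3=K_1+4K_2/z$, together with the substitution $s^2=\beta^2+t/m^2$, give

$$-\frac{\mathcal K_m'(r)}{r\mathcal K_m(r)}=\frac4{r^2}+\frac{mK_1(mr)}{rK_2(mr)}=\int\frac{d\sigma(s)}{y^2+s^2} \qquad (12)$$

Here $\sigma$ is a positive measure on $[\beta,\infty)$ with $\int s^{-2}d\sigma<\infty$. It has an atom of mass 4 at $s=\beta$, and for $m=0$ it consists of this atom only.

The probability density $\kappa_s(k)=s^2e^{-s|k|}/(4\pi|k|)$ has the characteristic function $\tilde\kappa_s=s^2/(s^2+y^2)$. Differentiating (10) and using (12), we obtain

$$y\cdot\nabla\tilde\nu=\tilde\nu\int(\tilde\kappa_s-1)\,d\sigma,\qquad-\beta\,\partial_\beta\tilde\nu=\tilde\nu\int\frac{\beta^2}{s^2}(\tilde\kappa_s-1)\,d\sigma \qquad (13)$$

The integrands are absolutely integrable in $(y,s)$, because $\tilde\nu$ decays exponentially for $m>0$ and like $|y|^{-4}$ for $m=0$. The left sides are the transforms of $-\nabla\cdot(p\nu)$ and $-\beta\partial_\beta\nu$. Fourier inversion and division by $\nu$ therefore give

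$$\begin{cases}\dfrac{\beta p^2}\varepsilon-3=\displaystyle\int\Big(\frac{\kappa_s*\nu}\nu-1\Big)d\sigma(s)\\[10pt]\beta(\varepsilon-\langle\varepsilon\rangle_J)=\displaystyle\int\frac{\beta^2}{s^2}\Big(\frac{\kappa_s*\nu}\nu-1\Big)d\sigma(s)\end{cases} \qquad (14)$$

## 3.3. Mean pressure and internal energy

Put $\Delta(s)=\langle(\kappa_s*\nu)/\nu\rangle-1$. By (9), $\Delta(s)\ge0$.

We average (14) over $\rho$. For $m=0$ there is no integral to exchange. For $m>0$, the Hessian of $\varepsilon$ is at most $1/m$. Since $\kappa_s$ is even and has second moment $6/s^2$,

$$\frac{\kappa_s*\nu}\nu-1\ge\int\kappa_s(k)\ln\varphi_k\,d^3k\ge-\frac{3\beta}{ms^2}$$

This lower bound is $\sigma$-integrable, so Tonelli's theorem applies. The result is

$$3(PV-NT)=NT\int\Delta\,d\sigma,\qquad U-U_J=NT\int\frac{\beta^2}{s^2}\Delta\,d\sigma \qquad (15)$$

To obtain strict inequalities, it suffices to show that $\Delta(\beta)>0$. Suppose that $\Delta(\beta)=0$. Then (9) is an equality for all $k$, by continuity, so $h=\rho/\nu$ satisfies $h*\nu=1$. In particular, the integrals of $h$ over unit balls are uniformly bounded.

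The function $\tilde\nu$ is smooth and positive. Hence every $\psi$ with $\hat\psi\in C_c^\infty$ is the convolution of $\nu$ with a Schwartz function, and Fubini's theorem gives $\int(h-1)\psi=0$. Such $\psi$ are dense in the Schwartz space, so $\rho=\nu$. But then $\hat u_1$ decays exponentially and $u_1$ is real analytic on $\mathbb R^3$. This is impossible, because $u_1\neq0$ vanishes outside a set of finite volume.

Since $s\ge\beta$ in (15), we have proved that **for every container, every $m\ge0$ and every $T>0$,**

$$\boxed{0<U-U_J\le3(PV-NT)} \qquad (16)$$

In particular, $\zeta/\zeta_J$ increases strictly under heating and under dilation of the container. The constant 3 is optimal, since equality holds for $m=0$.

**Remark**: A bounded interaction potential between distinguishable particles commutes with $e^{ik\cdot x}$. The proof of (9) therefore applies to each particle of such a system, and gives $\langle p^2/\varepsilon\rangle\ge3T$ and $\langle\varepsilon\rangle\ge\langle\varepsilon\rangle_J$.

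# 4. Principal pressures below the classical value

We prove that **for every $m\ge0$, $T>0$ and $\eta>0$, there is a bounded connected container in which**

$$\boxed{P_{11}+P_{22}<\eta\,\frac{NT}V} \qquad (17)$$

The construction uses a ground state with two parts. A slowly varying part maintains a spectral gap. A part which oscillates rapidly along $x_3$ carries most of the probability, but its large relativistic inertia makes its lateral pressure negligible.

## 4.1. Reduction to two partition functions

The matrix $[\Pi]$ is invariant under $(\Omega,\beta,m)\to(r\Omega,r\beta,m/r)$. We may therefore choose $\beta$ freely, provided that $z=\beta m$ keeps its prescribed value.

The Hamiltonian of $\Omega_a=\operatorname{diag}(a,a,1)\Omega$ is equivalent to the operator $\mathbf H_{\Omega,a}$ on $\Omega$ whose form $q_a$ has the symbol

$$\varepsilon_a(p)=\sqrt{m^2+a^{-2}(p_1^2+p_2^2)+p_3^2} \qquad (18)$$

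By (7), $d\ln\zeta(\Omega_a)/d\ln a=\Pi_{11}+\Pi_{22}$. The mean value theorem gives (17) for some $\Omega_a$ as soon as

$$\ln\zeta(\Omega_1)-\ln\zeta(\Omega_{1/2})<\eta/2 \qquad (19)$$

We first construct a cylinder $D$ and a potential $\Phi$, continuous on $\bar D$, such that

$$Z_1<e^{\eta/4},\qquad Z_{1/2}>e^{-\eta/4},\qquad\text{where }Z_a=\operatorname{tr}e^{-\beta(\mathbf H_{D,a}+\Phi)} \qquad (20)$$

In section 4.5 the potential is replaced by walls.

## 4.2. Choice of the potential

Let $\phi\in C_c^\infty(\mathbb R^3)$ be nonnegative and nonzero. On $O=\{\phi>0\}$, define $\Phi=-\varepsilon(\mathbf p)\phi/\phi$. On $\partial O$, the continuous function $\varepsilon(\mathbf p)\phi$ equals $-\int\phi(y)\mathcal K_m(|x-y|)d^3y<0$. Thus $\Phi$ is continuous and bounded below on $O$. Expanding the square in (4) gives the ground state representation (see [18]): for $f\in C_c^\infty(O)$,

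$$q(\phi f)+\int\Phi|\phi f|^2=\frac12\iint|f(x)-f(y)|^2\phi(x)\phi(y)\,\mathcal K_m(|x-y|) \qquad (21)$$

Let $S=(-\frac12,\frac12)^3$. We take

$$\phi=\phi_0+b(x)\,h(x_3/\delta),\qquad\phi_0=\chi(x_1,x_2)\psi(x_3),\qquad\beta=\tau M,\qquad m=z/\beta \qquad (22)$$

in which:

- $\chi$ and $\psi$ are smooth and nonnegative, with $\phi_0=1$ on $S$. They are positive exactly on an open disc and on a bounded open interval, respectively.
- $b\in C_c^\infty(S)$ is fixed and nonzero, with $0\le b\le1$.
- $h\ge-\frac12$ is smooth and periodic, with mean zero and mean square $M$.
- The parameters are chosen in the order $\tau,\chi,M,\delta$, with $M$ large enough that $m\le1$.

Then $\phi\ge\phi_0/2$, and $O=\{\phi_0>0\}$ is a cylinder.

## 4.3. Upper bound for $Z_1$

Call $w$ a weight if $0\le w\le C\phi_0^2$ and $\int w>0$. Define

$$\mathcal E(f)=\frac18\iint|f(x)-f(y)|^2\phi_0(x)\phi_0(y)\,\mathcal K_1(|x-y|),\qquad\Theta(w)=\sum_{j\ge1}e^{-\mu_j(w)} \qquad (23)$$

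Here $\mu_j(w)$ is the infimum of the $\lambda$ for which $\mathcal E(f)\le\lambda\int|f|^2w$ holds on some $j$-dimensional subspace of $C_c^\infty(O)$. The functional $\Theta$ increases with $w$.

Since $t^2K_2(t)$ is decreasing, $\mathcal K_m\ge\mathcal K_1$. The right side of (21) is therefore at least $\mathcal E(f)$. By the min-max principle, for every cylinder $D$ with $\bar D\subset O$,

$$Z_1\le\Theta(\phi^2/\beta) \qquad (24)$$

Applying (21) to $\phi_0$ with unit mass gives

$$q_{m=1}(\phi_0f)\le4\mathcal E(f)+C\|\phi_0f\|^2 \qquad (25)$$

Together with (5), this shows that $\Theta$ is finite for every weight.

Next, let $w_n\le C\phi_0^2$ be weights converging weak-$*$ in $L^\infty$ to a weight $w$. We show that

$$\limsup_n\Theta(w_n)\le\Theta(w) \qquad (26)$$

Put $\|f\|_w^2=\mathcal E(f)+\int|f|^2w$. Integrate the inequality $|f(x)|^2\le2|f(x)-f(y)|^2+2|f(y)|^2$ against $\phi_0(x)^2w(y)$. Since $\mathcal K_1(|x-y|)$ has a positive lower bound on $O\times O$, we obtain $\|\phi_0f\|\le C\|f\|_w$. By (25), the set $\{\phi_0f:\|f\|_w\le1\}$ is then relatively compact in $L^2$. Consequently

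$$\Big|\int|f|^2(w_n-w)\Big|\le\theta_n\|f\|_w^2,\qquad\theta_n\to0$$

Thus $\mathcal E(f)\le\lambda\int|f|^2w_n$ implies $(1-\lambda\theta_n)\mathcal E(f)\le\lambda(1+\theta_n)\int|f|^2w$. Hence $\liminf_n\mu_j(w_n)\ge\mu_j(w)$. The series are dominated by that of $\Theta(C\phi_0^2)$, and (26) follows.

It remains to estimate $\Theta(1_S/\tau)$. Divide $S$ into $n^3$ equal cubes. A subspace of dimension $j>n^3$ contains a nonzero $f$ with mean zero on each cube. For this $f$ we have $\mathcal E(f)>0$ and

$$\mathcal E(f)\ge\frac{\mathcal K_1(\sqrt3/n)}{4n^3}\int_S|f|^2\ge c_0n\int_S|f|^2,\qquad c_0=\frac{\mathcal K_1(\sqrt3)}4$$

Therefore $\mu_j(1_S/\tau)\ge c_0\tau n$ for $j>n^3$.

As $\delta\to0$, $\phi^2/\beta$ converges weak-$*$ to $\phi_0^2/(\tau M)+b^2/\tau$. As $M\to\infty$, this converges to $b^2/\tau\le1_S/\tau$. Two applications of (26), and the bound $(n+1)^3-n^3\le7n^2$, give

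$$\limsup_{M\to\infty}\ \limsup_{\delta\to0}\ \Theta(\phi^2/\beta)\le1+7\sum_{n\ge1}n^2e^{-c_0\tau n} \qquad (27)$$

The right side does not depend on $\chi$. We fix $\tau$ so that it is less than $e^{\eta/4}$.

## 4.4. Lower bound for $Z_{1/2}$

Put $X(u)=\int|p|^{-1}(p_1^2+p_2^2)|\hat u|^2d^3p$. Concavity of the square root gives $q_{1/2}\le q+\frac32X$. Moreover, $q(\phi)+\int\Phi\phi^2=0$ by the definition of $\Phi$.

For $l=1,2$, the functions $(\partial_lb)\,h(x_3/\delta)$ are bounded in $L^2$. Their Fourier transforms are uniformly bounded and tend pointwise to zero as $\delta\to0$. Since $|p|^{-1}$ is locally integrable and vanishes at infinity, $X(\phi-\phi_0)\to0$. Also $\|\phi\|^2\to\|\phi_0\|^2+M\|b\|^2$. Hence, for every $M$,

$$\limsup_{\delta\to0}\ \beta\,\frac{q_{1/2}(\phi)+\int\Phi\phi^2}{\|\phi\|^2}\le\frac{3\tau X(\phi_0)}{2\|b\|^2} \qquad (28)$$

To make $X(\phi_0)$ small, fix $\psi$ equal to 1 on $[-1,1]$. Fix also a smooth radial $\chi_0\ge0$, equal to 1 on the unit disc and positive exactly on an open disc. Take

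$$\chi=\sum_{n=1}^La_n\chi_0(2^{-n}\,\cdot),\qquad a_n=\frac1{n\,\mathcal H_L},\qquad\mathcal H_L=\sum_{n=1}^L\frac1n$$

Write $r^2=p_1^2+p_2^2$ and $\vartheta(r)=\min(r^2,r^{-2})$. Then

$$r^2|\hat\chi|\le C\sum_na_n\vartheta(2^nr),\qquad\sum_n\vartheta(2^nr)\le C,\qquad\int\frac{|\hat\psi|^2}{|p|}\,dp_3\le C\ln\Big(2+\frac1r\Big)$$

The Cauchy–Schwarz inequality now gives

$$X(\phi_0)\le C\sum_na_n^2\int_0^\infty\vartheta(2^nr)\ln\Big(2+\frac1r\Big)\frac{dr}r\le C\sum_nna_n^2=\frac C{\mathcal H_L} \qquad (29)$$

Choose $L$ so that the right side of (28) is less than $\eta/4$. Then choose $M$ large and $\delta$ small, so that $\Theta(\phi^2/\beta)<e^{\eta/4}$ and the expression under the limit in (28) is less than $\eta/4$.

The functions $(\phi-t)_+$ have compact support in $O$ and converge to $\phi$ in $H^1$ as $t\downarrow0$. Their potential energies converge as well, because $|\Phi|\phi^2$ is bounded. For small $t$, take a cylinder $D$ containing the support of $(\phi-t)_+$, with $\bar D\subset O$. This trial function gives $Z_{1/2}>e^{-\eta/4}$. With (24), the relations (20) are proved.

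## 4.5. Replacement of the potential by thin plates

We follow the homogenization method of Cioranescu and Murat [19], whose fractional version is studied in [20]. The additional point needed here is that the same plates produce the same potential for both values of $a$.

Adding a constant to $\Phi$ does not change $Z_1/Z_{1/2}$, so we may assume $\Phi>0$. Approximate $\Phi$ boundedly and almost everywhere by finite sums $\sum_i\Phi_i1_{S_i}$. Here $\Phi_i>0$, and the $S_i$ are open axis-parallel cubes with disjoint closures in $D$. The eigenvalues converge because $Q(D)\subset L^2$ is compact, and the traces converge by domination. We may therefore assume that $\Phi$ is such a sum and that $Z_1/Z_{1/2}<e^{\eta/2}$.

For $0<s\le1$, let $I_i$ be a closed arc of the unit circle with logarithmic capacity $e^{-\pi/(s\Phi_i)}$. Let $\gamma_i$ be its equilibrium measure. This measure has finite energy. Its potential $\int\ln|\cdot-y|\,d\gamma_i(y)$ is continuous and is at least the logarithm of the capacity, with equality on $I_i$ [21]. Define

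$$v_i(x_3)=1+\frac{s\Phi_i}\pi\int\ln|e^{2\pi \mathrm i x_3/s}-y|\,d\gamma_i(y),\qquad F_i=\{x_3:e^{2\pi \mathrm i x_3/s}\in I_i\} \qquad (30)$$

The function $v_i$ vanishes on $F_i$, has mean 1 and satisfies $0\le v_i\le1+s\Phi_i$. So its Fourier coefficients $c_j$, at the frequencies $k_j=2\pi j/s$, obey $\sum_{j\ne0}|c_j|^2\le s\Phi_i$. The series $\ln|1-e^{\mathrm i\theta}|=-\sum_{j\ne0}e^{\mathrm ij\theta}/(2|j|)$ shows that $|\mathbf p_3|v_i=\Phi_i$ outside $F_i$.

Let $\Omega^s$ be $D$ with the sets $\{x\in\bar S_i:x_3\in F_i\}$ removed. These form finitely many disjoint rectangular plates, so $\Omega^s$ is connected.

The space $\mathcal D=C_c^\infty(D\setminus\bigcup_i\partial S_i)$ is dense in $Q(D)$, since planes have zero $H^{1/2}$ capacity. For $f\in\mathcal D$, put $f_i=1_{S_i}f$ and $f^s=f+\sum_if_i(v_i-1)$. This function is continuous, belongs to $H^{1/2}$ and vanishes outside $\Omega^s$. Truncation and mollification show that $f^s\in Q(\Omega^s)$. Also $f^s\to f$ in $L^2$ as $s\to0$.

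The triangle inequality gives $|\varepsilon_a(p+ke_3)-|k||\le\varepsilon_a(p)$. With the rapidly decreasing function $\varpi=\varepsilon_a|\hat f_i|$, we obtain

$$\big\|\varepsilon_a(\mathbf p)[f_i(v_i-1)]-f_i|\mathbf p_3|v_i\big\|^2\le\int\Big(\sum_{j\ne0}|c_j|\,\varpi(p-k_je_3)\Big)^2d^3p\le Cs$$

The last step uses the Cauchy–Schwarz inequality and the uniform boundedness of $\sum_j\varpi(p-k_je_3)$. It follows that, first for $u\in C_c^\infty(\Omega^s)$ and then for all $u\in Q(\Omega^s)$,

$$q_a(u,f^s)=\big(u,\ (\varepsilon_a(\mathbf p)+\Phi)f+r_s\big),\qquad\|r_s\|\to0 \qquad (31)$$

where $r_s$ does not depend on $u$.

Let $q_a^\Phi$ be the form of $\mathbf H_{D,a}+\Phi$. Taking $u=f^s$ in (31) gives $q_a(f^s)\to q_a^\Phi(f)$. If $u^s\in Q(\Omega^s)$ converges weakly to $u$ in $Q(D)$, then

$$q_a(u^s)\ge2\operatorname{Re}q_a(u^s,f^s)-q_a(f^s)\ \longrightarrow\ 2\operatorname{Re}q_a^\Phi(u,f)-q_a^\Phi(f)$$

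Letting $f\to u$ gives $\liminf q_a(u^s)\ge q_a^\Phi(u)$.

Apply the first of these two facts to finite-dimensional subspaces of $\mathcal D$. Apply the second to the spans of the first $j$ eigenfunctions, whose subsequential limits remain orthonormal by compactness. The min-max principle shows that each eigenvalue of $\mathbf H_{\Omega^s,a}$ converges to the corresponding eigenvalue of $\mathbf H_{D,a}+\Phi$.

These eigenvalues are bounded below by those of $\mathbf H_{D,a}$, so $\zeta(\Omega^s_a)\to Z_a$ for $a=1$ and $a=\frac12$. Thus (19) holds for small $s$, and (17) is proved.

# 5. Relativistic quantum corrections for a convex container

In this section $\Omega$ is bounded and convex, with surface area $A$ and outward normal $\vec n$. Define a thermal length $\Lambda$ and a confinement parameter $\xi$ by

$$\Lambda^2=\beta^2\langle p_1^2/\varepsilon^2\rangle_J\le\min(\beta^2/3,\ \beta/m),\qquad\xi=\Lambda A/V \qquad (32)$$

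The second upper bound follows from the integration by parts $\Lambda^2=\beta\langle\partial_1^2\varepsilon\rangle_J$. We use the random walk method of Kac and Widom [22, 23]. Discretized loops in convex bodies also appear in [24], for the Laplacian.

## 5.1. Partition function as an average over loops

The kernel of $e^{-t\varepsilon(\mathbf p)}$ is $\mathcal P_t(x)=t\,\mathcal K_m(\sqrt{t^2+x^2})$. For $n=4,8,16,\dots$, consider random points $\omega_0=0,\omega_1,\dots,\omega_n=0$ with joint density $\prod_i\mathcal P_{\beta/n}(\omega_i-\omega_{i-1})/\mathcal P_\beta(0)$. Let $\Gamma$ be their convex hull and put

$$g(\Gamma)=\frac1V\,|\{x:x+\Gamma\subset\Omega\}|$$

The squared Hilbert–Schmidt norm of $(1_\Omega e^{-\beta\varepsilon(\mathbf p)/n}1_\Omega)^{n/2}$ is $\zeta_J\,\mathbb Eg(\Gamma)$. The kernels of these operators are nonnegative and decrease when $n$ doubles, so they converge in Hilbert–Schmidt norm.

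By Kato's product formula [25], the limit is the semigroup at time $\beta/2$ of the form $q$, restricted to the functions vanishing outside $\Omega$. For convex $\Omega$, dilation and mollification show that this space is $Q(\Omega)$. Applying this to $G^{-1}\Omega$, with $G$ a positive definite matrix, gives

$$\mathcal R(G):=\frac{\zeta}{\zeta_J}\Big|_{G^{-1}\Omega}=\lim_{n\to\infty}\mathbb E\,g(G\Gamma) \qquad (33)$$

Let $h_\Gamma(e)=\max_i\omega_i\cdot e$ and $W(\Gamma)=V^{-1}\int_{\partial\Omega}h_\Gamma(\vec n)\,dS$. We use the following properties of inner parallel bodies [26], [27, §7.5]. The function $r\mapsto g(r\Gamma)$ is convex on $[0,\infty)$, its derivative at 0 is $-W(\Gamma)$, and its cube root is concave where it is positive. They imply

$$1-W\le g\le(1-W/3)_+^3\le1-W+W^2/3 \qquad (34)$$

## 5.2. Surface coefficient

Let $e$ be a unit vector and $t=i\beta/n$. The point $\omega_i$ has density $\mathcal P_t\mathcal P_{\beta-t}/\mathcal P_\beta(0)$. Plancherel's theorem gives

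$$\mathbb E(\omega_i\cdot e)^2=t(\beta-t)\Lambda^2/\beta^2 \qquad (35)$$

The increments of the loop are exchangeable, so $\omega_i/(n-i)$ is a martingale. Doob's $L^2$ inequality for its positive part gives $\mathbb E\max_{i\le n/2}(\omega_i\cdot e)_+^2\le2\Lambda^2$. The other half of the loop obeys the same bound. With $R=\max_i|\omega_i|$, summation over the six coordinate directions then gives

$$\mathbb E\,h_\Gamma(e)^2\le4\Lambda^2,\qquad\mathbb ER^2\le24\Lambda^2 \qquad (36)$$

For exchangeable increments, Kac's identity [22] states that $\mathbb E\,h_\Gamma(e)=\sum_{i=1}^n\mathbb E(\omega_i\cdot e)_+/i$. By isotropy, $\mathbb E(\omega_i\cdot e)_+=\frac14\mathbb E|\omega_i|$. The sum is a Riemann sum of a continuous function on $(0,\beta)$. By (35), this function is at most $\frac{\Lambda}{2\beta}\sqrt{(\beta-t)/t}$. The sum therefore converges to a length $\ell\le\pi\Lambda/4$. Symmetrizing under $t\leftrightarrow\beta-t$, we find

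$$\ell=\frac\pi{2\mathcal K_m(\beta)}\int_0^\beta\!dt\int_0^\infty\!dr\ r^3\,\mathcal K_m\big(\sqrt{t^2+r^2}\big)\,\mathcal K_m\big(\sqrt{(\beta-t)^2+r^2}\big) \qquad (37)$$

Two limits can be evaluated:

- For $m=0$, the substitution $t=r\cot\theta$, $\beta-t=r\cot\theta'$ gives

$$\ell=\frac\beta{2\pi}\int_0^{\pi/2}\!\!\int_0^{\pi/2}\sin^2(\theta+\theta')\,d\theta\,d\theta'=\frac{\pi^2+4}{16\pi}\,\beta \qquad (38)$$

- For $m\to\infty$, note that the characteristic function of $\omega_i$ is proportional to $\int e^{-t\varepsilon(p+k)-(\beta-t)\varepsilon(p)}d^3p$. Rescaling by $\sqrt m$ shows that $\sqrt m\,\omega_i\cdot e$ tends to a Gaussian of variance $t(\beta-t)/\beta$. The bound (35) justifies passage to the limit in $\ell$, and gives $\ell\sim\lambda_{th}/4$.

## 5.3. Equation of state

Put $\alpha=\ell A/V\le\xi$. The relations (33), (34) and (36) give

$$0\le\mathcal R(G)-1+\frac\ell V\int_{\partial\Omega}|G\vec n|\,dS\le\frac43\|G\|^2\xi^2 \qquad (39)$$

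The function $f(r)=\mathcal R(r\cdot1)$ is convex. By (7), $\operatorname{tr}[\Pi]-3=-f'(1)/f(1)$. Convexity and (39) give

$$\alpha-\tfrac{16}3\xi^2\le f(1)-f(2)\le-f'(1)\le1-f(1)\le\alpha$$

Also $-f'(1)\ge0$ and $f(1)\le1$. Hence, **for every convex container with $\ell A<V$,**

$$\boxed{0\le\frac\zeta{\zeta_J}-1+\frac{\ell A}V\le\frac43\xi^2,\qquad\frac{\ell A}{3V}-2\xi^2\le\frac{PV}{NT}-1\le\frac{\ell A}{3(V-\ell A)}} \qquad (40)$$

For the pressure matrix, take $G_r=1+r\,e\otimes e$ with $|r|\le\frac12$. Put $f_e(r)=\mathcal R(G_r)$, so that $e\cdot[\Pi]e-1=-f_e'(0)/f_e(0)$.

For a fixed loop, write $g(r)=g(G_r\Gamma)$ and $y=RA/V$. The function $g$ has three properties:

- It is log-concave, because the set $\{(x,r):x+G_r\Gamma\subset\Omega\}$ is convex.
- It satisfies $g\ge1-\frac32y$, by (34).
- It is Lipschitz with constant $y$. Indeed, changing $r$ to $r'$ moves each point of the loop by at most $R|r-r'|$. Removing a boundary layer of that thickness from a convex subset of $\Omega$ removes a volume of at most $AR|r-r'|$.

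If $y\le\frac13$, then $g''\le g'^2/g\le2y^2$ in the sense of distributions. If $y>\frac13$, then $|g'|\le3y^2$. In both cases, $g'(r')-g'(r)\le6y^2$ for almost all $r<r'$. Integrating, averaging with (36) and letting $n\to\infty$, we obtain for $0<r,r'\le\frac12$

$$\frac{f_e(r)-f_e(0)}r\le\frac{f_e(0)-f_e(-r')}{r'}+144\,\xi^2 \qquad (41)$$

Put $\alpha_e=(\ell/V)\int(\vec n\cdot e)^2dS$. Since $|G_r\vec n|\le1+r(\vec n\cdot e)^2+r^2/2$, the relation (39) gives, for both signs of $r$,

$$f_e(r)-f_e(0)\ge-\alpha_er-\tfrac12\xi r^2-\tfrac43\xi^2$$

Assume $\xi\le\frac14$. In (41), set one of $r,r'$ equal to $\sqrt\xi$ and let the other tend to zero. The two choices together give $|f_e'(0)+\alpha_e|\le\frac{11}6\xi^{3/2}+144\xi^2$. Finally, $\frac34\le1-\xi\le f_e(0)\le1$ and $\alpha_e\le\xi$. Hence, **for every convex container with $\xi\le\frac14$,** in the operator norm,

$$\boxed{\Big\|\frac{[P]V}{NT}-1-\frac\ell V\int_{\partial\Omega}\vec n\otimes\vec n\,dS\Big\|\le3\xi^{3/2}+200\,\xi^2} \qquad (42)$$

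**Remark**: If the convex container is centrally symmetric, every principal pressure is at least $NT/V$, whatever the value of $\xi$. Indeed, $e^{-t\varepsilon(p)}$ is a positive mixture of the Gaussians $e^{-sp^2}$. The loop is therefore a mixture of centered Gaussian loops with independent Cartesian components. For each of them, applying $G_r$ with $r>0$ is equivalent in law to adding an independent Gaussian. Since $g$ is an even log-concave function of the $\omega_i$, Anderson's inequality [28] shows that this addition cannot increase $\mathbb Eg$. Thus $f_e'(0)\le0$.

# 6. Results and discussions

The following statements hold for every mass and temperature.

- **Arbitrary containers.** Confinement strictly raises both the mean pressure and the internal energy, as stated in (16). This extends the Harrell–Stubbe monotonicity of the normalized partition function to the massive relativistic Hamiltonian.

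- **Principal pressures.** By (17), two principal pressures can be arbitrarily small fractions of $NT/V$, although the mean of the three always exceeds $NT/V$. This cannot happen in a centrally symmetric convex container.

- **Convex containers.** The corrected partition function and equation of state are (40) and (42), with the coefficient (37). Unlike the expansions in [9–11], they have numerical error constants and include the pressure matrix.

For the box considered in [1], the relation (42) becomes

$$\frac{P_{ll}V}{NT}=1+\frac{2\ell}{L_l}+O(\xi^{3/2}) \qquad (43)$$

In the non-relativistic limit, the correction is the known term $\lambda_{th}/(2L_l)$ [4, 5]. For massless particles it is $(\pi^2+4)\hbar c/(8\pi k_BTL_l)$ in ordinary units. The pressure formulas of [1] are even functions of $1/L_l$, so they omit this leading term.

The effect (17) is relativistic in origin. For the Dirichlet Schrödinger operator in a bounded container, the matrix elements $x_{jk}$ of $e\cdot x$ obey the sum rules [6]

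$$\sum_k(E_k-E_j)|x_{jk}|^2=\frac1{2m},\qquad\sum_k(E_k-E_j)^2|x_{jk}|^2=\frac{\|e\cdot\mathbf p\,u_j\|^2}{m^2}$$

Multiply the first by $e^{-\beta E_j}$, sum over $j$ and symmetrize. Bounding the logarithmic mean of two Boltzmann weights by their arithmetic mean gives $\beta\langle(e\cdot p)^2\rangle/m\ge1$, that is, $[\Pi]\ge1$.

The effect also depends on how the wall is modeled. For the different operator $\sqrt{m^2-\Delta_{\rm Dirichlet}}$, the partition function is a positive mixture of non-relativistic ones, and $[\Pi]\ge1$ again holds.

# 7. Conclusion

For the confined relativistic Hamiltonian, the quantum correction to the mean pressure is positive in every container, whereas the corrections to two principal pressures can be negative. In convex containers, the leading size and shape effects are governed by the single length $\ell$.

As in [1], exchange effects and pair creation are neglected. The containers of section 4 have very fine structure, and their construction is an existence proof rather than an experimental design. We have not determined which shape minimizes the mean pressure at given volume and temperature, nor whether $[\Pi]\ge1$ holds in all convex containers.
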